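\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{imptheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Xo}{X^{\mathrm{ord}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
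\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Nm}{N}

\title{Murphy's Law for Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which rings occur as Hecke algebras of torsion Hilbert newforms of parallel weight one. Fix a totally real field $F$, a prime $p\geq 7$ that splits completely in $F$, and a modular mod $p$ representation with large image that is unramified at $p$. Under mild local hypotheses, the Hecke algebras obtained by raising the level at Ramakrishna's auxiliary primes are exactly the finite local rings with the given residue field whose complete intersection defect is less than $[F:\Q]$. It follows that every finite local ring of residue characteristic at least $7$ is a Hecke algebra.
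\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p\geq 7$, and put $W=W(k)$ and $K=W[1/p]$. All rings are commutative, and a finite ring is one with finitely many elements. A finite local ring $A$ with residue field $k$ can be written as $W[[x_1,\dots,x_g]]/I$. If $g$ is as small as possible and $I$ is minimally generated by $r$ elements, then
\[
\cid(A)=r-g-1
\]
is the \emph{complete intersection defect} of $A$. It is a nonnegative integer that depends only on $A$, and it vanishes exactly for complete intersections.

The local Hecke algebras of classical modular forms are flat over $W$. By the work of Wiles and Taylor--Wiles (\cite{Wi}, \cite{TW}) they are often complete intersections; exceptions can be found in \cite{Kil} and \cite{BKM}. Khare and Ramakrishna showed that some rings can be prescribed in advance: in weight two, raising the level can make the new part of the Hecke algebra equal to $W$ (\cite{KR1}), or to a given ramified discrete valuation ring (\cite{KR2}). In weight one, forms modulo $p^n$ need not lift to characteristic zero, and the Hecke algebra can be a finite ring. Our first result says exactly which finite rings arise from level raising.

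Let $F$ be a totally real field of degree $d$, and let $\rb\colon G_F\to\GL_2(k)$ be a continuous representation. Write $\Ad$ for its adjoint representation on matrices of trace zero, and $S$ for the set of finite primes at which it ramifies.

\begin{imptheorem}\label{thm1}
Assume that $p$ splits completely in $F$, and that
\begin{itemize}
\item $\rb$ is modular, and in particular totally odd,
\item the image of $\rb$ contains $\SL_2(k)$,
\item for each $\fp\mid p$, $\rb$ is unramified at $\fp$ and $\rb(\Frob_\fp)$ has two distinct eigenvalues in $k$,
\item $H^0(G_v,\Ad(1))=0$ for each $v\in S$.
\end{itemize}
Then, for each finite set $Q$ of nice primes, the Hecke algebra $\T_Q$ defined below is a finite local ring with residue field $k$. For a finite local ring $A$ with residue field $k$, the following are equivalent:
\begin{enumerate}
\item $A\cong\T_Q$ for some $Q$,
\item $A\cong\T_Q$ for infinitely many $Q$,
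\item $\cid(A)<[F:\Q]$.
\end{enumerate}
\end{imptheorem}

\begin{definition}
A prime $\fq\notin S$ not dividing $p$ is \emph{nice} if its norm $q$ satisfies $q\not\equiv\pm1\pmod p$ and the eigenvalues of $\rb(\Frob_\fq)$ have ratio $q$. These are the auxiliary primes of Ramakrishna (\cite{Ra}).
\end{definition}

\begin{definition}\label{defT}
Let $\chi$ be the Teichm\"uller lift of $\det\rb$, and let
\[
\fn=\prod_{v\in S}v^{2+\sw_v(\rb)}\prod_{\fq\in Q}\fq,
\]
where $\sw_v$ is the Swan conductor. Consider the Katz Hilbert modular forms of parallel weight one, level $\fn$ and character $\chi$, with coefficients in $K/W$. Such a form is \emph{new at} $\fq\in Q$ if it is killed by $U_\fq^2-\chi(\fq)q^{-1}$; in characteristic zero this equation cuts out the usual new subspace. Let $\cN_Q$ be the module of forms that are new at every $\fq\in Q$, localized at the system of Hecke eigenvalues given by $\rb$. We define $\T_Q$ to be the $W$-algebra of endomorphisms of $\cN_Q$ generated by the operators $T_\fl$ with $\fl\nmid p\fn$.
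\end{definition}

For $F=\Q$, the rings in Theorem \ref{thm1} are the finite complete intersections. The restriction weakens as the degree grows, which leads to the inverse problem for Hecke algebras.

\begin{question}
If $F$ and $\rb$ are allowed to vary, which finite local rings are Hecke algebras?
\end{question}

\begin{imptheorem}\label{thm2}
Every finite local ring $A$ of residue characteristic at least $7$ is a non-Eisenstein local component of the Hecke algebra of torsion Hilbert newforms of parallel weight one and squarefree level over some totally real field $F$. One can take $[F:\Q]\leq\cid(A)+d_0$, where $d_0$ depends only on the residue field of $A$.
\end{imptheorem}

Thus Hecke algebras obey Murphy's Law in the sense of Vakil (\cite{Va}), and here the ring is prescribed up to isomorphism, with no smooth factors. We do not treat the residue characteristics $2$, $3$ and $5$.

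The closest earlier results of this kind concern deformation rings. For abstract profinite groups, the inverse problem was studied in \cite{BCdS} and solved in \cite{Do} and \cite{EM}. For Galois groups, Iorga (\cite{Io}) realized the local rings that surject onto $\Z_5$ or $\Z_7$ with finite kernel as everywhere unramified deformation rings. Her base fields are totally complex and vary with the ring, and no Hecke algebra is involved. In Theorem \ref{thm1} the field and the residual representation are fixed, and the condition on $A$ is both necessary and sufficient.

The proof of Theorem \ref{thm1} has two parts, which are stated in Section \ref{strategy}. The first realizes $A$ as a Galois deformation ring. Since our deformations are unramified at $p$, the dual Selmer group exceeds the Selmer group in dimension by $d$, so it cannot be killed as in \cite{Ra}. We make the Selmer group very large instead, and then spend one Selmer class on each obstruction to lifting. Once the spare classes have been removed, each dimension of the dual Selmer group lets us impose one relation of our choice. This is done in Sections \ref{tools} and \ref{proofprop1}. The second part, in Sections \ref{ordinary} and \ref{proofprop2}, identifies the deformation ring with $\T_Q$. Theorem \ref{thm2} is deduced in Section \ref{proofthm2}.

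\section{Strategy for proving Theorem \ref{thm1}}\label{strategy}

The hypotheses of Theorem \ref{thm1} are in force until the end of Section \ref{proofprop2}. Frobenius elements are arithmetic, and $\varepsilon$ is the $p$-adic cyclotomic character. A \emph{coefficient ring} is a finite local $W$-algebra with residue field $k$. A surjection of coefficient rings is \emph{small} if its kernel has length one; we then write the kernel as $k\epsilon$.

Let $\fq$ be a nice prime and let $\sigma\in G_\fq$ be a lift of Frobenius. If $\rho$ is a lift of $\rb|_{G_\fq}$ to a coefficient ring $C$, then by Hensel's lemma $\rho(\sigma)$ has eigenvalues $\alpha,\beta\in C$ with $\alpha\equiv q\beta \pmod{\m_C}$. Put
\[
y_\fq(\rho)=\frac{\alpha}{q\beta}-1\in\m_C .
\]

\begin{definition}
A deformation $\rho$ of $\rb$ is of \emph{type $Q$} if it has determinant $\chi$, is unramified at every finite prime outside $S\cup Q$ (including the primes above $p$), and satisfies $y_\fq(\rho)=0$ for all $\fq\in Q$. We write $R_Q$ for the universal deformation ring of type $Q$.
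\end{definition}

\begin{proposition}\label{prop1}
Let $A$ be a coefficient ring. If $A\cong R_Q$ for some $Q$, then $\cid(A)<d$. If $\cid(A)<d$, then $A\cong R_Q$ for infinitely many $Q$.
\end{proposition}

\begin{proposition}\label{prop2}
For every finite set $Q$ of nice primes, $R_Q\cong\T_Q$.
\end{proposition}

Over $\Q$, isomorphisms like the one in Proposition \ref{prop2} were proved by Calegari and Geraghty (\cite{CG}) and by Calegari (\cite{Ca2}), by patching in weight one.

The two propositions give all of Theorem \ref{thm1} except the finiteness of $\T_Q$. The $W$-module $\cN_Q$ is cofinitely generated. If it were infinite, its Tate module would contain a nonzero weight one form over $W$. Then $\rb$ would be the reduction of the representation attached to a weight one eigenform in characteristic zero, which has finite image (\cite{DS}, \cite{RT}). But for $p\geq7$ no finite subgroup of $\mathrm{PGL}_2(\mathbb{C})$ has $\mathrm{PSL}_2(k)$ as a subquotient. So $\cN_Q$ is finite, and so is $\T_Q$.

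\section{Tools for the proof}\label{tools}

We begin with the local theory at a nice prime, which is due to Ramakrishna (\cite{Ra}). Let $\tau$ generate the pro-$p$ quotient of tame inertia at $\fq$, so that $\sigma\tau\sigma^{-1}=\tau^q$.

\begin{lemma}\label{local}
Every lift of $\rb|_{G_\fq}$ to a coefficient ring $C$ is given in a suitable basis by
\[
\rho(\sigma)=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad
\rho(\tau)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t\in\m_C,\quad t\,y_\fq(\rho)=0 .
\]
In particular $y_\fq(\rho)$ does not depend on $\sigma$. The lifts with $y_\fq=0$ and with a fixed unramified determinant form a formally smooth deformation problem.
\end{lemma}

\begin{proof}
The image of inertia is a $p$-group, so $\rho$ is determined by $\rho(\sigma)$ and $\rho(\tau)$. Diagonalize $\rho(\sigma)$ and write $\rho(\tau)=1+N$. Let $J$ be the ideal generated by $N_{11}$, $N_{21}$ and $N_{22}$. Then $N^2\equiv0$ modulo $\m_CJ$, so $\rho(\sigma)N\rho(\sigma)^{-1}\equiv qN$ modulo $\m_CJ$. Since $1-q$ and $\beta/\alpha-q$ are units, we get $J\subset\m_CJ$, and so $J=0$. The remaining entry of the relation is $t\,y_\fq(\rho)=0$. When $y_\fq(\rho)=0$, the eigenvalues are determined by the determinant, and $t$ can be lifted freely.
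\end{proof}

Fix an eigenbasis of $\rb(\sigma)$, ordered as in the lemma, and a primitive $p$-th root of unity. The upper right, diagonal and lower left entries give decompositions of $G_\fq$-modules
\[
\Ad=k(1)\oplus k\oplus k(-1),\qquad \Ad(1)=k(2)\oplus k(1)\oplus k .
\]
As $q\not\equiv\pm1$, the group $H^1(G_\fq,k)$ is a line of unramified classes, $H^1(G_\fq,k(1))$ is a line whose nonzero classes are ramified, and $H^1(G_\fq,k(-1))=H^1(G_\fq,k(2))=0$. For $h\in H^1(G_\fq,\Ad)$ and $\phi\in H^1(G_\fq,\Ad(1))$, put
\[
y_\fq(h)=2h(\sigma)_{11},\qquad z_\fq(\phi)=\phi(\sigma)_{21}.
\]
These are coordinates on the two unramified lines. The trace form identifies $\Ad(1)$ with the Tate dual of $\Ad$. By local duality, there are coordinates $t_\fq$ and $t'_\fq$ on the two ramified lines such that the local pairing is
\begin{equation}\label{pairing}
\langle h,\phi\rangle_\fq=t_\fq(h)z_\fq(\phi)-y_\fq(h)t'_\fq(\phi).
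\end{equation}
The linear forms $t_\fq$ and $t'_\fq$ vanish exactly on the unramified classes. If $\epsilon\in\m_C$ is killed by $\m_C$, then computing eigenvalues gives
\begin{equation}\label{twist}
y_\fq\big((1+\epsilon h)\rho\big)=y_\fq(\rho)+\epsilon\,y_\fq(h).
\end{equation}

Now fix $Q$. Define $L_v\subset H^1(G_v,\Ad)$ to be the whole group for $v\in S$, the kernel of $y_v$ for $v\in Q$, and the unramified subgroup for every other finite $v$. At infinite places $H^1(G_v,\Ad)=0$. All the local conditions of type $Q$ are formally smooth. For $v\in Q$ this is Lemma \ref{local}, and for $v\in S$ it holds because $H^2(G_v,\Ad)$ is dual to $H^0(G_v,\Ad(1))=0$. If $\rho$ satisfies the local condition at $v$ and $k\epsilon$ is the kernel of a small surjection, then $(1+\epsilon h)\rho$ satisfies it if and only if $h\in L_v$.

Let $H_Q\subset H^1(G_F,\Ad)$ be the Selmer group defined by the $L_v$, and let $H_Q^\perp\subset H^1(G_F,\Ad(1))$ be the one defined by their annihilators $L_v^\perp$. We use the following standard facts (Chapter VIII of \cite{NSW}).
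\begin{itemize}
\item[(D1)] For global classes $h$ and $\phi$, we have $\sum_v\langle h,\phi\rangle_v=0$.
\item[(D2)] Let $x_v\in H^1(G_v,\Ad)$ be local classes, almost all zero. There is a global class $h$ with $h-x_v\in L_v$ for all $v$ if and only if $\sum_v\langle x_v,\phi\rangle_v=0$ for all $\phi\in H_Q^\perp$. The same holds with the roles of $\Ad$ and $\Ad(1)$ exchanged.
\item[(D3)] $\dim H_Q^\perp=\dim H_Q+d$.
\end{itemize}
Here (D3) is the Greenberg--Wiles formula. Neither $\Ad$ nor $\Ad(1)$ has global invariants, $\dim L_v=\dim H^0(G_v,\Ad)$ at every finite place, and $\dim H^0(G_v,\Ad)=1$ at each of the $d$ real places.

Let $\rho\colon G_F\to\GL_2(C)$ be a lift of $\rb$ with determinant $\chi$. Each $W$-algebra map $C\to k[\epsilon]/(\epsilon^2)$ gives a class in $H^1(G_F,\Ad)$. Let $\Theta_\rho$ be the space of these classes, and call $\rho$ \emph{full} if distinct maps give distinct classes. If $\rho$ is of type $Q$, then $\Theta_\rho\subset H_Q$, and $\rho$ is full exactly when $R_Q\to C$ is surjective.

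The representation $\Ad$ of $\SL_2(k)$ is absolutely irreducible and its traces generate $k$. It is therefore a simple $\F_p[\SL_2(k)]$-module with endomorphism ring $k$. The next lemma is a version of a result of Boston (\cite{Bo}).

\begin{lemma}\label{image}
If $\rho$ is full, then its image contains $\SL_2(C)$.
\end{lemma}

\begin{proof}
The group $\Gamma=\rho(\ker\chi)\subset\SL_2(C)$ surjects onto $\SL_2(k)$. Let $\Gamma_i$ be the kernel of $\SL_2(C)\to\SL_2(C/\m_C^i)$, so that $\Gamma_i/\Gamma_{i+1}=\Ad\otimes_k\m_C^i/\m_C^{i+1}$. Commutators induce the Lie bracket, and $[\Ad,\Ad]=\Ad$. So it is enough to show that $\Gamma\cap\Gamma_1$ surjects onto $\Gamma_1/\Gamma_2$.

Its image is $\Ad\otimes_kV$ for a subspace $V\subset\m_C/\m_C^2$. If $V$ is proper, then $C$ has a quotient $C_1$ of length two such that the image of $\Gamma$ in $\SL_2(C_1)$ maps isomorphically to $\SL_2(k)$. We cannot have $C_1=W/p^2$, since there every lift of a nontrivial unipotent matrix has order $p^2$. So $C_1=k[\epsilon]/(\epsilon^2)$, and the corresponding class is inflated from $H^1(\rb(G_F),\Ad)$. This group embeds in $H^1(\SL_2(k),\Ad)$, which is zero (Lemma 2.48 in \cite{DDT}). This contradicts fullness.
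\end{proof}

All of our auxiliary primes will come from the following lemma.

\begin{lemma}\label{cheb}
Let $\rho\colon G_F\to\GL_2(C)$ be full and unramified above $p$. Let $V\subset H^1(G_F,\Ad)$ be a finite-dimensional space of classes unramified above $p$, with $V\cap\Theta_\rho=0$. Let $V'\subset H^1(G_F,\Ad(1))$ be finite-dimensional. Choose $c\in\m_C$ and linear forms $\lambda$ on $V$ and $\mu$ on $V'$. Then there are infinitely many nice primes $\fq$ at which $\rho$, $V$ and $V'$ are unramified and for which, in a suitable eigenbasis,
\[
y_\fq(\rho)=c,\qquad y_\fq|_V=\lambda,\qquad z_\fq|_{V'}=\mu .
\]
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_a$ be a basis of $V$. Form the coefficient ring $C\oplus k\epsilon_1\oplus\dots\oplus k\epsilon_a$, in which the maximal ideal kills each $\epsilon_i$. The lift $(1+\sum\epsilon_ih_i)\rho$ is full and unramified above $p$. By \eqref{twist}, we may replace $\rho$ by this lift and $c$ by $c+\sum\lambda(h_i)\epsilon_i$. So we can assume that $V=0$.

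Choose $n\geq1$ with $p^nC=0$, and let $L$ be the field cut out by $\rho$ and $\mu_{p^n}$. At the primes above $p$, the extension $F(\mu_{p^n})/F$ is totally ramified and $\rho$ is unramified. Hence
\[
\Gal(L/F)=\rho(G_F)\times(\Z/p^n\Z)^\times .
\]
Let $u\in1+\m_C$ be the square root of $1+c$. By Lemma \ref{image}, there is $\sigma\in G_F$ with $\rho(\sigma)=\diag(2u,(2u)^{-1})$ and $\varepsilon(\sigma)\equiv4\pmod{p^n}$.

The central element $(1,-1)$ of $\Gal(L/F)$ acts on $\Ad(1)$ by $-1$, so $H^1(\Gal(L/F),\Ad(1))=0$. A basis $\phi_1,\dots,\phi_b$ of $V'$ therefore restricts to $k$-linearly independent equivariant homomorphisms $G_L\to\Ad(1)$. Since $\Ad(1)$ is simple with endomorphism ring $k$, the joint map $G_L\to\Ad(1)^b$ is surjective. After multiplying $\sigma$ by an element of $G_L$, we have $\phi_j(\sigma)_{21}=\mu(\phi_j)$ for all $j$.

By the Chebotarev density theorem, infinitely many primes $\fq$ have a Frobenius element that agrees with $\sigma$ on the extension of $L$ cut out by the $\phi_j$. They are nice because $4\not\equiv\pm1\pmod p$, and $y_\fq(\rho)=u^2-1=c$.
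\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{proofprop1}

Since the local conditions are formally smooth, $R_Q$ is a quotient of a power series ring over $W$ in $\dim H_Q$ variables by at most $\dim H_Q^\perp$ relations (see \cite{Boe}). This number of variables is minimal. By (D3), if $R_Q$ is a finite ring then $\cid(R_Q)\leq d-1$. This is the first assertion. The second needs three lemmas.

We first produce large Selmer groups. Lemma \ref{cheb} does not control the value of $y_\fq$ on a class that ramifies at $\fq$. We get around this with a pigeonhole argument of the kind used by Neukirch (\cite{Ne}) and by Khare, Larsen and Ramakrishna (\cite{KLR}).

\begin{lemma}\label{large}
For every $n$, there is a set $Q$ with $\dim H_Q\geq n$.
\end{lemma}

\begin{proof}
Let $\fq$ be a nice prime such that $y_\fq$ vanishes on $H_\emptyset$ and $z_\fq$ vanishes on $H_\emptyset^\perp$. By (D2) and \eqref{pairing}, there are global classes $h$ and $\phi$ that satisfy the local conditions of $H_\emptyset$ and $H_\emptyset^\perp$ away from $\fq$ and have $t_\fq(h)=t'_\fq(\phi)=1$.

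We choose distinct primes $\fq_1,\fq_2,\dots$ of this kind one at a time, with corresponding classes $h_i$ and $\phi_i$. Write $y_i$ and $z_i$ for the linear forms at $\fq_i$, and put $s_i=y_i(h_i)\in k$. Suppose that $\fq_1,\dots,\fq_{j-1}$ have been chosen. Their ramification shows that $h_1,\dots,h_{j-1}$ are linearly independent modulo $H_\emptyset$, and that $\phi_1,\dots,\phi_{j-1}$ are linearly independent modulo $H^\perp_\emptyset$. So Lemma \ref{cheb}, with $\rho=\rb$, gives a further prime $\fq_j$ of the same kind with
\[
y_j(h_i)=z_j(\phi_i)=s_i\qquad\text{for all }i<j .
\]
Apply (D1) to $h_j$ and $\phi_i$. Only $\fq_i$ and $\fq_j$ contribute, and \eqref{pairing} gives $y_i(h_j)=z_j(\phi_i)$. Thus $y_i(h_j)=y_j(h_i)=s_i$ whenever $i\leq j$.

Since $k$ is finite, there is a set $J$ of $n+1$ indices on which $s_i$ is constant. Then $y_i(h_j)$ is the same for all $i,j\in J$. Let $Q=\{\fq_i\}_{i\in J}$. The differences $h_i-h_j$ with $i,j\in J$ lie in $H_Q$ and span a space of dimension $n$.
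\end{proof}

\begin{lemma}\label{lift}
Let $C'\to C$ be a small surjection, and let $\rho$ be a full deformation of type $Q$ over $C$ with $\Theta_\rho\neq H_Q$. Then there is a nice prime $\fq\notin Q$ such that $\rho$ lifts to a deformation of type $Q\cup\{\fq\}$ over $C'$, and $\dim H_{Q\cup\{\fq\}}\geq\dim H_Q-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{cheb}, no nonzero class in $H^1(G_F,\Ad(1))$ is everywhere locally trivial. By Poitou--Tate duality, the same is true of $H^2(G_F,\Ad)$. Since $\rho$ lifts locally at every place, it has a lift $\rho_1\colon G_F\to\GL_2(C')$ with determinant $\chi$.

For each place $v$, choose $x_v\in H^1(G_v,\Ad)$ such that $(1+\epsilon x_v)\rho_1|_{G_v}$ satisfies the local condition of type $Q$. We can take $x_v=0$ for almost all $v$. Choose $h\in H_Q\setminus\Theta_\rho$. By Lemma \ref{cheb}, there is a nice prime $\fq\notin Q$ with $x_\fq=0$ such that
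\[
y_\fq(\rho)=0,\qquad y_\fq(h)=1,\qquad z_\fq(\phi)=-\sum_v\langle x_v,\phi\rangle_v\quad\text{for all }\phi\in H_Q^\perp .
\]
Replace $x_\fq$ by a class with $t_\fq(x_\fq)=1$. By \eqref{pairing}, we now have $\sum_v\langle x_v,\phi\rangle_v=0$ for all $\phi\in H_Q^\perp$. So (D2) gives a global class $h_1$ such that $\rho_2=(1+\epsilon h_1)\rho_1$ satisfies the local conditions of type $Q$ away from $\fq$.

Since $y_\fq(\rho)=0$, we have $y_\fq(\rho_2)=a\epsilon$ for some $a\in k$. By \eqref{twist}, the lift $(1-\epsilon ah)\rho_2$ is of type $Q\cup\{\fq\}$. Finally, $H_{Q\cup\{\fq\}}$ contains the kernel of $y_\fq$ on $H_Q$.
\end{proof}

\begin{lemma}\label{nonew}
Let $\fq_1,\dots,\fq_r\notin Q$ be nice primes such that $z_{\fq_1},\dots,z_{\fq_r}$ are linearly independent on $H_Q^\perp$. If a class $h\in H^1(G_F,\Ad)$ satisfies the local conditions of $H_Q$ away from the $\fq_i$, then $h\in H_Q$.
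\end{lemma}

\begin{proof}
By (D1) and \eqref{pairing}, we have $\sum_it_{\fq_i}(h)z_{\fq_i}(\phi)=0$ for all $\phi\in H_Q^\perp$. Hence $t_{\fq_i}(h)=0$ for every $i$, which says that $h$ is unramified at $\fq_i$.
\end{proof}

Now let $A$ be a coefficient ring with $\cid(A)<d$. Write
\[
A=P/I,\qquad P=W[[x_1,\dots,x_g]],\qquad I=(f_1,\dots,f_{g+d})\subset(p,\m_P^2),
\]
where some of the $f_i$ may be zero. Let $B=P/\m_PI$, which is again a coefficient ring.

\smallskip
\noindent\emph{Step 1: a full deformation over $B$.} Choose a chain of small surjections
\[
B=C_\ell\to C_{\ell-1}\to\dots\to C_0=P/(p,\m_P^2).
\]
By Lemma \ref{large}, there is $Q_0$ with $\dim H_{Q_0}\geq g+\ell$. Any $g$ linearly independent classes in $H_{Q_0}$ define a full deformation of type $Q_0$ over $C_0$. Suppose that $i<\ell$ and that we have a full deformation $\rho_i$ of type $Q_i$ over $C_i$, with $\dim H_{Q_i}\geq g+\ell-i$. Since $\dim\Theta_{\rho_i}=g$, Lemma \ref{lift} applies. It gives a lift of some type $Q_{i+1}$ over $C_{i+1}$, with $\dim H_{Q_{i+1}}\geq g+\ell-i-1$. This lift is full, because every map $C_{i+1}\to k[\epsilon]/(\epsilon^2)$ factors through $C_0$. After $\ell$ steps we have a set $Q$ and a full deformation $\rho_B$ of type $Q$ over $B$. Put $\Theta=\Theta_{\rho_B}$.

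\smallskip
\noindent\emph{Step 2: removing the spare classes.} Suppose that $h\in H_Q\setminus\Theta$. By (D3), $H_Q^\perp\neq0$. Lemma \ref{cheb} gives a nice prime $\fq\notin Q$ such that $y_\fq(\rho_B)=0$, $y_\fq(h)=1$, and $z_\fq$ is nonzero on $H_Q^\perp$. Then $\rho_B$ is also of type $Q\cup\{\fq\}$. By Lemma \ref{nonew}, $H_{Q\cup\{\fq\}}$ is contained in $H_Q$, and it does not contain $h$. Repeating this, we can assume that $H_Q=\Theta$. Then $\dim H_Q^\perp=g+d$.

\smallskip
\noindent\emph{Step 3: imposing the relations.} As in \cite{KR2}, we impose relations through Frobenius elements that are prescribed to high precision. By Lemma \ref{cheb}, there are infinitely many ways to choose nice primes $\fq_1,\dots,\fq_{g+d}\notin Q$ such that
\[
y_{\fq_i}(\rho_B)=f_i\quad\text{in }B
\]
and the $z_{\fq_i}$ form a basis of the dual space of $H_Q^\perp$. Let $Q'=Q\cup\{\fq_1,\dots,\fq_{g+d}\}$. The reduction $\rho_A$ of $\rho_B$ to $A$ is full and of type $Q'$, so it gives a surjection $R_{Q'}\to A$. We have $\Theta=\Theta_{\rho_A}\subset H_{Q'}$, and $H_{Q'}\subset H_Q=\Theta$ by Lemma \ref{nonew}. So $H_{Q'}=\Theta$, and $R_{Q'}\to A$ is an isomorphism modulo $(p,\m^2)$.

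Suppose that this map is not injective. Then it factors as $R_{Q'}\twoheadrightarrow A'\to A$, with the second map small. Lift $P\to A$ to a map $P\to A'$. This lift is surjective, because it is surjective modulo $(p,\m^2)$. It sends $I$ into the kernel $k\epsilon$ of $A'\to A$, so it factors through $B$.

We now have two lifts of $\rho_A$ to $A'$: a lift $\rho'$ of type $Q'$ coming from $R_{Q'}$, and a lift $\rho''$ of type $Q$ coming from $\rho_B$. Write $\rho'=(1+\epsilon h)\rho''$. The class $h$ satisfies the local conditions of $H_Q$ away from the $\fq_i$. By Lemma \ref{nonew} it lies in $H_Q=H_{Q'}$, so $y_{\fq_i}(h)=0$ for all $i$. By \eqref{twist}, the image of $f_i$ in $A'$ is
\[
y_{\fq_i}(\rho'')=y_{\fq_i}(\rho')=0 .
\]
Thus $A'$ is a quotient of $P/I=A$, which is impossible since $A'$ is larger than $A$. Therefore $R_{Q'}\cong A$, and Proposition \ref{prop1} is proved. \qed

\section{Weight one forms on the ordinary locus}\label{ordinary}

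We follow the conventions of \cite{DW} and \cite{DDW} for Hilbert modular forms. Choose an auxiliary ideal $\fr$, prime to $p\fn$, that makes the level $\fn\fr$ sufficiently small. Let $X$ be the moduli scheme over $W$ of polarized Hilbert--Blumenthal abelian varieties with $\mu_{\fn\fr}$-level structure, where the polarization module runs over representatives of the narrow class group. If $F=\Q$, we include the cusps. The scheme $X$ is smooth over $W$. Let $\omega$ be the determinant of the Hodge bundle.

For a $W$-module $N$, the module $M_\kappa(\fn,\chi;N)$ of forms of parallel weight $\kappa$ consists of the sections of $\omega^\kappa\otimes N$ that are invariant under totally positive units, do not depend on the auxiliary level structure, and on which the diamond operators act through $\chi$.

On the special fibre $X_k$, the Hasse invariant is a product of partial Hasse invariants, one for each $\fp\mid p$. Their divisors $D_\fp$ are reduced and have no common components. The ordinary locus $\Xo\subset X_k$ is the complement of these divisors, and it is dense. When $N$ is finite, the conditions defining $M_\kappa(\fn,\chi;N)$ make sense for sections over $\Xo$ and can be checked there. We call the sections over $\Xo$ that satisfy them \emph{forms on $\Xo$}.

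We recall some standard facts (see Section 2 of \cite{DDW} and the references given there).
\begin{itemize}
\item[(F1)] A form on $X$ or on $\Xo$ is determined by its constant terms and its Fourier coefficients $a(\fa,f)$, indexed by the nonzero integral ideals. A form over $K$ whose expansion has coefficients in $W$ is defined over $W$.
\item[(F2)] For primes $\fl\nmid p\fn$ and $\fq\mid\fn$,
\[
a(\fa,T_\fl f)=a(\fl\fa,f)+\chi(\fl)\Nm(\fl)^{\kappa-1}a(\fl^{-1}\fa,f),\qquad a(\fa,U_\fq f)=a(\fq\fa,f).
\]
\item[(F3)] If $\kappa>1$ and $\kappa\equiv1\pmod{(p-1)p^{n-1}}$, then a power of the Hasse invariant lifts to a form $E$ of weight $\kappa-1$ modulo $p^n$. It is invertible on $\Xo$. Multiplication by $E$ preserves Fourier expansions and commutes with the diamond operators.
\item[(F4)] For large $\kappa$, every form of weight $\kappa$ and level $\Gamma_1(\fn\fr)$ over $W/p^n$ lifts to $W$.
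\end{itemize}

We also need the operator $T_\fp$ in weight one, as a map of sheaves. Its construction is due to Conrad (Section 4.5 of \cite{Co}) over $\Q$ and to Emerton, Reduzzi and Xiao (\cite{ERX}) in general. We recall it in our case, where it is simple because $F_\fp=\Q_p$.

Fix $\fp\mid p$ and write $D=D_\fp$. Let $Y$ classify the isogenies $\psi\colon\mathcal{A}\to\mathcal{A}'$ whose kernel has order $p$ and lies in $\mathcal{A}[\fp]$. Let $\pi_1,\pi_2\colon Y\to X$ be the source and target maps, the second defined using fixed identifications of polarization modules. The group $\mathcal{A}[\fp^\infty]$ has dimension one and height two. So $\pi_1$ and $\pi_2$ are finite and flat of degree $p+1$, just as for modular curves. Consider the map
\[
T'=\tr_{\pi_1}\circ\,\psi^*\colon\ \pi_{1*}\pi_2^*\omega\to\omega .
\]
Over the formal completion of $X$ along $\Xo$, the scheme $Y$ splits into two pieces.
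\begin{itemize}
\item Where $\ker\psi$ is multiplicative, $\pi_1$ is an isomorphism; put $\Phi=\pi_2\pi_1^{-1}$. Here $\psi^*=p\theta$ for an isomorphism $\theta\colon\Phi^*\omega\to\omega$. Modulo $p$, the $\fp$-component of $\theta^{-1}$ is induced by Verschiebung, so it is the partial Hasse invariant. Thus $\theta$ has a simple pole along $D$.
\item Where $\ker\psi$ is \'etale, $\pi_2$ is an isomorphism; put $\Phi'=\pi_1\pi_2^{-1}$.
\end{itemize}
Modulo $p$, both $\Phi$ and $\Phi'$ are partial Frobenius maps: they replace $\mathcal{A}[\fp^\infty]$ by its Frobenius twist. They extend to finite bijective maps $X_k\to X_k$, purely inseparable of degree $p$, and each pulls $D$ back to $pD$. In particular, the trace of $\Phi'$ is divisible by $p$.

It follows that $T'$ vanishes modulo $p$ on $\Xo$, and hence on all of $X_k$. Put $T_\fp=T'/p$. On the ordinary locus,
\[
T_\fp=\mathsf{U}+\mathsf{V},\qquad \mathsf{U}f=p^{-1}\tr_{\Phi'}(\psi^*f),\qquad \mathsf{V}f=\theta\,\Phi^*f .
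\]
The effect of $T_\fp$ on Fourier expansions is computed on Tate objects, which are ordinary. So for weight one forms on $\Xo$ it is given by the usual formula
\begin{equation}\label{Tp}
a(\fa,T_\fp f)=a(\fp\fa,f)+\chi(\fp)a(\fp^{-1}\fa,f).
\end{equation}

The next proposition rests on the effect of $\mathsf{U}$ and $\mathsf{V}$ on poles along $D$, which is familiar from higher Hida theory (compare \cite{BP}).

\begin{proposition}\label{extend}
Let $N$ be a finite $W$-module and let $f\in H^0(\Xo,\omega\otimes N)$. Suppose that, for each $\fp\mid p$, the section $f$ lies in a finite subgroup stable under $T_\fp$. Then $f$ extends to $X$.
\end{proposition}

\begin{proof}
The sheaf $\omega\otimes N$ is a successive extension of line bundles on the smooth variety $X_k$. So it is enough to fix $\fp$ and show that $f$ is regular at the generic points $\eta$ of $D=D_\fp$. Let $z$ be a function, defined near all these points, that lifts an equation of $D$. Consider the module of polar parts
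\[
\mathcal{P}(N)=\bigoplus_\eta\,(\omega\otimes N)_\eta[1/z]\big/(\omega\otimes N)_\eta .
\]
It is an exact functor of $N$, because $z$ is a nonzerodivisor on $(\omega\otimes N)_\eta$. The set of points $\eta$ has the same preimage under $\pi_1$ and $\pi_2$, so $T_\fp$ acts on $\mathcal{P}(N)$, functorially in $N$. We claim that $\mathcal{P}(N)$ has no nonzero finite subgroup stable under $T_\fp$. This implies that the polar part of $f$ is zero. By induction on the length of $N$, it is enough to prove the claim for $N=k$.

For a rational section $s$ of $\omega$ on $X_k$, let $\pol(s)$ be the largest order of a pole of $s$ at the points $\eta$. Suppose that $\pol(s)=m\geq1$. The map $\Phi$ permutes the $\eta$, we have $\Phi^*D=pD$, and $\theta$ has a simple pole. Hence
\[
\pol(\mathsf{V}s)=pm+1 .
\]
The section $w=(\Phi'^*z)^ms$ is regular at every $\eta$. So $T_\fp w$ is regular there, and $\mathsf{V}w$ has at most simple poles. Therefore $z^m\mathsf{U}s=\mathsf{U}w=T_\fp w-\mathsf{V}w$ has at most simple poles, which gives
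\[
\pol(\mathsf{U}s)\leq m+1<pm+1 .
\]
Thus $\pol(T_\fp s)=pm+1>m$. The iterates of a nonzero element of $\mathcal{P}(k)$ under $T_\fp$ are therefore all distinct, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{proofprop2}

We first attach a weight one eigenform to every deformation of type $Q$. We obtain it by combining ordinary companion forms, as Buzzard and Taylor (\cite{BT}) do in characteristic zero and Gee and Kassaei (\cite{GK}) do over a finite field.

Let $\kappa>1$ satisfy $\kappa\equiv1\pmod{p-1}$. Let $\gamma=(\gamma_\fp)_{\fp\mid p}$ be a choice of one eigenvalue of each $\rb(\Frob_\fp)$. Let $R^\gamma$ be the universal ring for the deformations of $\rb$ that
\begin{itemize}
\item have determinant $\chi\varepsilon^{\kappa-1}$ and are unramified at the primes not dividing $p\fn$,
\item satisfy $y_\fq=0$ for all $\fq\in Q$,
\item have, at each $\fp\mid p$, an unramified free quotient of rank one on which $\Frob_\fp$ acts by a lift $u_\fp$ of $\gamma_\fp$.
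\end{itemize}
We use two known results in weight $\kappa$.

\begin{theorem}\label{mlt}
The ring $R^\gamma$ is a finitely generated $W$-module. Each of its $\overline{K}$-points comes from a cuspidal Hilbert newform of parallel weight $\kappa$, character $\chi$ and level prime to $p$.
\end{theorem}

This is the ordinary modularity lifting theorem. By Theorem A of \cite{BLGG}, $\rb$ has an ordinary modular lift. Theorems 9.1 and 10.2 of \cite{Th} then apply over a quadratic CM extension, and one returns to $F$ as in Section 7.4 of \cite{GG}. See also Section 2 of \cite{GK}, which treats $\kappa=p$.

\begin{theorem}[Theorem B in \cite{NT}]\label{adjoint}
If $r$ is the $p$-adic representation attached to a non-CM Hilbert newform of parallel weight at least two, then $H^1_f(F,\mathrm{ad}^0r)=0$.
\end{theorem}

We also use local-global compatibility for Hilbert newforms, away from $p$ (\cite{Car}, \cite{Ta1}) and at $p$ (\cite{Kis}).

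\begin{lemma}\label{reduced}
The ring $R^\gamma$ is reduced and is a free $W$-module.
\end{lemma}

\begin{proof}
At $\fp\mid p$, the ratio $\delta$ of the two characters in $\rb|_{G_\fp}$ is unramified and nontrivial. So $H^2(G_\fp,\delta)=0$ and $\dim H^1(G_\fp,\delta)=1$. The local condition at $\fp$ is therefore formally smooth, with tangent space of dimension $2=\dim H^0(G_\fp,\Ad)+1$. In the Greenberg--Wiles formula, the $d$ primes above $p$ now cancel the $d$ real places. Thus $R^\gamma$ has a presentation over $W$ with no more relations than variables. Since it is finitely generated as a $W$-module, the relations together with $p$ form a regular sequence, and $R^\gamma$ is free over $W$.

It remains to show that the tangent space of $R^\gamma[1/p]$ at each point $r$ is zero. A tangent vector is a class in $H^1(G_F,\mathrm{ad}^0r)$. At $\fp\mid p$, the corresponding deformation is an extension of an unramified representation by an unramified representation twisted by $\varepsilon^{\kappa-1}$. It is crystalline because $\kappa>2$. At a finite place $v\nmid p$, the local component of the newform is generic, so $H^0(G_v,\mathrm{ad}^0r(1))=0$ and every local class lies in $H^1_f$. The newform is not CM, since $\rb$ has large image. So the tangent vector vanishes by Theorem \ref{adjoint}.
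\end{proof}

\begin{lemma}\label{form}
Let $\rho$ be a deformation of type $Q$ over a coefficient ring $C$. There is a form $f\in M_1(\fn,\chi;C)$ with $a(\mathcal{O}_F,f)=1$ that is new at every $\fq\in Q$ and satisfies $T_\fl f=\tr\rho(\Frob_\fl)f$ for all $\fl\nmid p\fn$.
\end{lemma}

\begin{proof}
Choose $n$ with $p^nC=0$, and $\kappa>n$ with $\kappa\equiv1\pmod{(p-1)p^{n-1}}$. Fix $\gamma$, and let $\rho^\gamma$ be the universal deformation over $R^\gamma$. For $\fq\in Q$, let $qb_\fq$ and $b_\fq$ be the eigenvalues of $\rho^\gamma$ on a Frobenius element at $\fq$. Consider the formal Fourier expansion over $R^\gamma$ with zero constant terms and multiplicative coefficients, whose Euler factors are the inverses of the polynomials
\[
\begin{array}{ll}
1-\tr\rho^\gamma(\Frob_\fl)Z+\chi(\fl)\Nm(\fl)^{\kappa-1}Z^2 &\text{at }\fl\nmid p\fn,\\[2pt]
1-b_\fq Z &\text{at }\fq\in Q,\\[2pt]
1&\text{at }v\in S,\\[2pt]
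(1-u_\fp Z)(1-\chi(\fp)p^{\kappa-1}u_\fp^{-1}Z)&\text{at }\fp\mid p.
\end{array}
\]

Let $r$ be a $\overline{K}$-point of $R^\gamma$, and consider its newform. At $\fq\in Q$, inertia acts unipotently and the Frobenius eigenvalues have ratio $q$. Being generic, the local component is an unramified twist of the Steinberg representation, and its $U_\fq$-eigenvalue is $b_\fq$. So our expansion specializes at $r$ to that of the newform with its Euler factors at $S$ removed. At $v\in S$, the exponent of the conductor and the degree of the Euler factor add up to $2+\sw_v(r)=2+\sw_v(\rb)$. Hence the specialization is a cusp form of level $\fn$.

By Lemma \ref{reduced}, $R^\gamma[1/p]$ is a product of fields, so the expansion is that of a form over $R^\gamma[1/p]$. Its coefficients lie in the free $W$-module $R^\gamma$. By (F1), it is a form over $R^\gamma$.

In $C$ we have $\varepsilon^{\kappa-1}=1$ and $p^{\kappa-1}=0$. Each $\rho(\Frob_\fp)$ has eigenvalues $\alpha_\fp,\beta_\fp\in C$ whose difference is a unit. So $\rho$ defines a map $R^\gamma\to C$ for every $\gamma$, and we obtain $2^d$ forms $f_\gamma\in M_\kappa(\fn,\chi;C)$. They have the same Euler factors away from $p$. At $\fp$ the factor is $(1-\alpha_\fp Z)^{-1}$ or $(1-\beta_\fp Z)^{-1}$, according to $\gamma_\fp$. We have
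\[
\frac{\alpha_\fp}{\alpha_\fp-\beta_\fp}\cdot\frac1{1-\alpha_\fp Z}+\frac{\beta_\fp}{\beta_\fp-\alpha_\fp}\cdot\frac1{1-\beta_\fp Z}=\frac1{1-(\alpha_\fp+\beta_\fp)Z+\chi(\fp)Z^2}.
\]
Taking the product of these identities over $\fp\mid p$, we find a $C$-linear combination $f'$ of the $f_\gamma$ whose Euler factor at every $\fp\mid p$ is the right-hand side.

Let $f=f'/E$, with $E$ as in (F3). This is a weight one form on $\Xo$ with the same expansion as $f'$. By \eqref{Tp} and (F1), we have $T_\fp f=(\alpha_\fp+\beta_\fp)f$. So the finite group $Cf$ is stable under every $T_\fp$, and Proposition \ref{extend} shows that $f\in M_1(\fn,\chi;C)$. By (F2), $f$ has the required eigenvalues for the $T_\fl$, and $U_\fq f=b_\fq f$. It is new at $\fq$ because $qb_\fq^2=\chi(\fq)$ in $C$.
\end{proof}

Taking $\rho=\rb$ shows that $\cN_Q\neq0$, so $\T_Q$ is a local ring with residue field $k$.

\begin{lemma}\label{surj}
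There is a surjection $R_Q\to\T_Q$ that sends the trace of $\Frob_\fl$ to $T_\fl$ for all $\fl\nmid p\fn$.
\end{lemma}

\begin{proof}
Deo, Dimitrov and Wiese (\cite{DDW}) prove that a non-Eisenstein local component of the Hecke algebra of weight one forms of level $\fn$ with coefficients in $K/W$ carries a two-dimensional Galois representation that is unramified at all primes not dividing $\fn$, including those above $p$. On $\Frob_\fl$ it has trace $T_\fl$ and determinant $\langle\fl\rangle$. For $F=\Q$, see \cite{CG} and \cite{CS}. Passing to the quotient $\T_Q$, we obtain a deformation $\rho_\T$ of $\rb$ with determinant $\chi$ that is unramified outside $S\cup Q$. We only need to check that $y_\fq(\rho_\T)=0$ for $\fq\in Q$.

Let $\sigma$ be a Frobenius element at $\fq$. We claim that
\begin{equation}\label{quadratic}
U_\fq^2-\tr\rho_\T(\sigma)\,U_\fq+\chi(\fq)=0\quad\text{on }\cN_Q .
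\end{equation}
Fix $n$, and take $\kappa$ as in (F3) and (F4). Start from the forms of weight $\kappa$ and level $\Gamma_1(\fn\fr)$ over $W$. Localize at $\rb$ and take the invariants of the diamond action of $(\mathcal{O}_F/\fq)^\times$. This gives a direct summand $M$, because $q-1$ is prime to $p$. Multiplication by $E$ embeds $\cN_Q[p^n]$ in $M/p^nM$, compatibly with the Hecke operators away from $p\fr$.

The space $M[1/p]$ consists of cusp forms of level $\Gamma_0(\fq)$ at $\fq$. By local-global compatibility, $U_\fq$ satisfies on $M$ the characteristic polynomial of $\sigma$ in the Galois representation over the Hecke algebra of $M$. By the Chebotarev density theorem, the trace and determinant of that representation act on $\cN_Q[p^n]$ as $\tr\rho_\T$ and $\chi$. This proves \eqref{quadratic}.

On $\cN_Q$ we also have $U_\fq^2=\chi(\fq)q^{-1}$. So \eqref{quadratic} gives $\tr\rho_\T(\sigma)\,U_\fq=\chi(\fq)(1+q)q^{-1}$. Squaring, we obtain $q\tr\rho_\T(\sigma)^2=(1+q)^2\chi(\fq)$. In terms of the eigenvalues $\alpha\equiv q\beta$ of $\rho_\T(\sigma)$, this says that
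\[
(\alpha-q\beta)(q\alpha-\beta)=0 .
\]
The second factor is a unit, since $q^2\not\equiv1\pmod p$. Hence $y_\fq(\rho_\T)=0$.
\end{proof}

It remains to show that this surjection is injective. Let $C$ be a nonzero finite quotient of $R_Q$, and let $f$ be the form over $C$ given by Lemma \ref{form}. Applying linear maps to its coefficients gives a homomorphism
\[
\Hom_W(C,K/W)\to\cN_Q,\qquad\lambda\mapsto\lambda(f).
\]
It carries the action of the trace of $\Frob_\fl$ to that of $T_\fl$. These traces generate $R_Q$ topologically over $W$, so the map is $R_Q$-linear. Every $\lambda$ in its kernel satisfies $\lambda(1)=a(\mathcal{O}_F,\lambda(f))=0$. As the kernel is a $C$-submodule, it must be zero.

The kernel of $R_Q\to\T_Q$ therefore kills $\Hom_W(C,K/W)$, so it maps to zero in $C$. Since $R_Q$ is the inverse limit of its finite quotients, this kernel is zero. This proves Proposition \ref{prop2}, and with it Theorem \ref{thm1}. \qed

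\section{Proof of Theorem \ref{thm2}}\label{proofthm2}

Let $k$ be the residue field of $A$. We need pairs $(F,\rb)$ of large degree that satisfy the hypotheses of Theorem \ref{thm1} with $S=\emptyset$. We construct one pair by the globalization argument of Appendix A of \cite{GKi}, which has three steps.

First, a theorem of Moret-Bailly (\cite{MB}; see Proposition 3.2 in \cite{Ca1}) realizes any finite group as a Galois group over a number field in which finitely many given places of $\Q$ split completely, with prescribed local behaviour above those places. We apply it to $\GL_2(k)$ and the places $p$ and $\infty$. This gives a totally real field $F_1$, in which $p$ splits completely, and a surjection $\rb\colon G_{F_1}\to\GL_2(k)$ that is unramified above $p$. We require all Frobenius elements above $p$, and all complex conjugations, to map to conjugates of $\diag(1,-1)$. Let $L$ be the field cut out by $\rb$.

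Second, there are extensions of $F_1$ that are linearly disjoint from $L$ and have prescribed Galois completions at finitely many places (Lemma 4.1.2 in \cite{CHT}). So there is a totally real extension $F_2/F_1$, linearly disjoint from $L$ and split above $p$, over which $\rb$ is unramified at every finite prime.

Third, we use Taylor's potential modularity theorem (\cite{Ta2}), in the form proved in Section 8.2 of \cite{Sn}. It states that a totally odd two-dimensional mod $p$ representation becomes modular over a totally real extension, which can be chosen linearly disjoint from a given finite extension and split at a given finite set of places. This gives a totally real extension $F_0/F_2$, linearly disjoint from $LF_2$ and split above $p$, over which $\rb$ is modular. The pair $(F_0,\rb|_{G_{F_0}})$ satisfies the hypotheses of Theorem \ref{thm1} with $S=\emptyset$. Put $d_0=[F_0:\Q]$; this number depends only on $k$.

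Let $m$ be the least integer with $md_0>\cid(A)$. Choose a prime $\ell$ that is unramified in $LF_0$ and splits completely in $\Q(\mu_{2m},p^{1/m})$. The subfield of $\Q(\mu_\ell)$ of degree $m$ is real, and $p$ splits completely in it. It is totally ramified at $\ell$, so it is linearly disjoint from $LF_0$. Let $F$ be its compositum with $F_0$. By cyclic base change (\cite{La}), $\rb|_{G_F}$ is modular, and the other hypotheses are preserved. Since
\[
\cid(A)<[F:\Q]=md_0\leq\cid(A)+d_0,
\]
Theorem \ref{thm1} gives a set $Q$ with $\T_Q\cong A$. The level $\fn=\prod_{\fq\in Q}\fq$ is squarefree, and the forms in $\cN_Q$ are new at every prime dividing it. This proves Theorem \ref{thm2}. \qed

\medskip
In the following examples, $(F,\rb)$ is any pair as in Theorem \ref{thm1}.

\begin{ex}
The ring $W/p^n$ has defect $0$, so it always occurs. At a suitable level, $\rb$ therefore comes from a weight one newform that lifts to a new eigenform over $W/p^n$, but not to one over $W/p^{n+1}$.
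\end{ex}

\begin{ex}
The ring $k[x_1,\dots,x_g]/(x_1,\dots,x_g)^2$ is cut out of $W[[x_1,\dots,x_g]]$ by $1+\binom{g+1}{2}$ relations, so it has defect $\binom g2$. It occurs if and only if $[F:\Q]>\binom g2$. Its socle has dimension $g$, so these Hecke algebras are arbitrarily far from being Gorenstein.
\end{ex}

\begin{ex}
The ring $k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2)$ is Gorenstein and has defect $2$. So Gorenstein Hecke algebras that are not complete intersections occur whenever $[F:\Q]\geq3$.
\end{ex}

\end{document}
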